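\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}_2}
\def\co{\colon\thinspace}
\def\spinc{\mathrm{spin}^c}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\CKh}{CKh}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\rKh}{\widetilde{\Kh}}

\begin{document}

\title{Khovanov homology and concordances with local maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a link concordance induces an injective map on Khovanov homology whenever a system of unknotting tunnels can be carried across it. This generalizes the theorem of Levine and Zemke on ribbon concordances. For links of nonzero determinant, we also determine exactly when the double of a concordance induces an isomorphism modulo $2$, assuming only that the arcs at the non-alternating crossings can be carried across. With no assumption on the concordance, we give a sharp lower bound for the rank of this map.
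\end{abstract}

\maketitle

A \emph{concordance} from a link $L_0$ to a link $L_1$ is a smooth surface $C\subset S^3\times[0,1]$ made up of annuli, each joining a component of $L_0\times\{0\}$ to a component of $L_1\times\{1\}$. Reflecting the interval gives a concordance $\bar C$ from $L_1$ to $L_0$, and we call $\bar C\circ C$ the \emph{double} of $C$. A concordance is \emph{ribbon} if it has no local maxima. More generally, it is \emph{strongly homotopy-ribbon} \cite{MZ} if its exterior is built from the exterior of $L_0$ using only $1$- and $2$-handles.

Following Zemke's work on knot Floer homology \cite{Zemke}, Levine and Zemke \cite{LZ} proved that the map $\Kh(C)\co\Kh(L_0)\to\Kh(L_1)$ of a ribbon concordance has left inverse $\pm\Kh(\bar C)$. Their theorem has since been carried over to several other theories; see for instance \cite{Kang,LLS,Sano}. Gujral and Levine \cite{GL} extended it to strongly homotopy-ribbon concordances. When the exterior has $3$-handles, the map need not be injective. It is nevertheless injective for certain links $L_0$, such as unlinks \cite{GL}, two-bridge torus knots \cite{ISST}, and (for reduced rational homology) the torus knot $T(4,5)$ \cite{Lobb}. In this note we allow $3$-handles and an arbitrary link $L_0$, and ask only that finitely many arcs survive the concordance.

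An \emph{arc system} $\tau$ for $L_0$ is a collection of $k\ge0$ disjoint arcs in $S^3$ that meet $L_0$ exactly in their endpoints. We say that $\tau$ \emph{extends over $C$} if there are $k$ disjoint, smoothly embedded rectangles in $S^3\times[0,1]$ with the following properties. Their bottom edges are the arcs of $\tau\times\{0\}$, their top edges lie in $S^3\times\{1\}$, they meet $C$ normally along their sides, and they are otherwise disjoint from $C$ and from $S^3\times\{0,1\}$.

We use two kinds of arc system, and every link has both. First, $\tau$ is a \emph{tunnel system} if the exterior of $L_0\cup\tau$ is a handlebody. For the second kind, note that a small ball around each arc meets $L_0$ in a rational tangle. A \emph{rational replacement} along $\tau$ exchanges these tangles for other rational tangles. We call $\tau$ a \emph{thinning system} if one can choose two rational tangles in each ball, with slopes at distance one, so that all $2^k$ resulting links are $\Kh$-thin over $\F$.

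For example, suppose that a connected diagram becomes alternating after $k$ crossing changes. Then the vertical arcs at these crossings form a thinning system. Indeed, in each ball we may use the changed crossing (slope $1$) and a twist region with two such crossings (slope $2$). All $2^k$ diagrams are then connected and alternating, so the links are thin \cite{Lee,MO}.

Finally, write $\Sigma$ for the branched double cover, and set
\[
M(C)=\ker\bigl(H_1(\Sigma(L_0);\Z)\to H_1(\Sigma(C);\Z)\bigr).
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $C$ be a concordance from $L_0$ to $L_1$.
\begin{enumerate}
\item\label{it:tunnel} If some tunnel system for $L_0$ extends over $C$, then, with coefficients in any ring,
\[
\Kh(\bar C)\circ\Kh(C)=\pm\id.
\]
\item\label{it:thinning} Suppose that some thinning system for $L_0$ extends over $C$, and that $\det(L_0)\ne0$. Then $\Kh(\bar C)\circ\Kh(C)$ is an automorphism of $\Kh(L_0;\F)$ if and only if $M(C)=0$. In that case it is also an automorphism over $\Z_{(2)}$ and over $\Q$.
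\end{enumerate}
\end{theorem}

Every arc system extends over a strongly homotopy-ribbon concordance, since by general position the attaching regions of $1$- and $2$-handles miss the arcs. Part \eqref{it:tunnel} therefore contains the injectivity theorems of Levine--Zemke and Gujral--Levine. For a link of tunnel number one, its hypothesis asks for a single embedded rectangle.

If no arcs are known to extend, a definite part of the homology still injects.

\begin{theorem}\label{thm:rank}
Let $C$ be any concordance from a link $L_0$ with $\det(L_0)\ne0$. Then $|M(C)|$ is odd, its square divides $\det(L_0)$, and over $\F$ we have
\[
\rank\bigl(\Kh(\bar C)\circ\Kh(C)\bigr)^n\ \ge\ \frac{2\det(L_0)}{|M(C)|^2}\qquad\text{for all }n\ge1.
\]
Equality holds if $L_0$ is $\Kh$-thin over $\F$. If $\Kh(\bar C)\circ\Kh(C)$ is an automorphism over $\F$, then $M(C)=0$.
\end{theorem}

The rectangles in Theorem \ref{thm:main} can be neither omitted nor replaced by immersed ones. There are nontrivial knots that bound disks whose exteriors have fundamental group $\Z$ \cite{Hayden}. Puncturing such a disk gives a concordance $C$ to the unknot, over which every arc system extends by immersed rectangles. The knot has determinant $1$, so $M(C)=0$. However, $\Kh(C)$ is not injective, by \cite{KM}.

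We do not know whether part \eqref{it:thinning} holds at odd primes. We also do not know whether $\Kh(C)$ is injective for every \emph{homotopy-ribbon} concordance, meaning one for which the group of $L_1$ surjects onto the group of $C$ and the group of $L_0$ injects.

\subsection*{Applications}

Concordance maps preserve the bigrading. So whenever Theorem \ref{thm:main} gives an automorphism, each $\Kh^{i,j}(L_0)$ is a direct summand of $\Kh^{i,j}(L_1)$, and the inequalities of \cite{LZ} for breadth and width follow, with the corresponding coefficients. The hypothesis on arcs is easy to check for concordances that are supported in a ball.

\begin{corollary}\label{cor:ball}
Suppose that $C$ agrees with $L_0\times[0,1]$ outside $B\times[0,1]$, where $B$ is a ball whose boundary meets $L_0$ transversely in a nonempty set. Let $T=L_0\cap B$.
\begin{enumerate}
\item If the exterior of $T$ in $B$ is a handlebody, then $\Kh(C)$ is split injective over $\Z$.
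\item If $T$ has a connected alternating diagram, $\det(L_0)\neq0$, and $M(C)=0$, then $\Kh(C)$ is split injective over $\F$ and $\Z_{(2)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
After enlarging $B$ slightly, all arcs outside its interior extend over $C$. For (1), choose arcs on $\partial B$ that cut the planar surface $\partial B\smallsetminus L_0$ into a disk. Then add arcs outside $B$ until the outer part of the exterior is a handlebody. The whole exterior is now a union of two handlebodies along a disk, so we have a tunnel system. For (2), extend the diagram of $T$ to a connected diagram of $L_0$. It can be made alternating by changing crossings outside $B$.
\end{proof}

Proposition \ref{prop:replace} below shows that $|M(C)|^2$ divides the determinant of every rational replacement along an arc system that extends over $C$. This often forces $M(C)=0$.

\begin{corollary}\label{cor:almost}
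Let $K$ be a knot with a diagram that becomes alternating after one crossing change. Suppose that no odd square greater than $1$ divides the determinants of both resolutions of that crossing. If the arc at that crossing extends over a concordance $C$ from $K$, then $\Kh(C)$ is injective over $\F$ and over $\Q$.
\end{corollary}

Theorem \ref{thm:rank} applies to every concordance of knots.

\begin{corollary}\label{cor:common}
If $C$ is a concordance from a knot $K_0$ to a knot $K_1$, then the rank of $\Kh(C)$ over $\F$ is at least twice the square-free part of $\det(K_0)$. If the group of $K_1$ surjects onto the group of $C$, then $M(C)=0$, and the rank is at least $2\det(K_0)$.
\end{corollary}

For the last statement, surjectivity gives $H_1(\Sigma(C),\Sigma(K_1))=0$. The finite group $H_2(\Sigma(C),\Sigma(K_0))\cong H^2(\Sigma(C),\Sigma(K_1))$ therefore vanishes, and it surjects onto $M(C)$.

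\subsection*{Proofs of the main theorems}

We use the following form of functoriality \cite[\S3]{LS}, which builds on \cite{MWW}. Every link cobordism in $S^3\times[0,1]$, orientable or not, induces a map on Khovanov homology. Up to sign, this map is unchanged by isotopies rel boundary, and more generally by diffeomorphisms of $S^3\times[0,1]$ that are the identity near the boundary. From now on, $D=\bar C\circ C$.

Suppose that $\tau$ extends over $C$, and let $G$ be a regular neighborhood of $L_0\cup\tau$. The union of $C$ and the rectangles is a copy of $(L_0\cup\tau)\times[0,1]$. The normal framings at the bottom extend over it, so its regular neighborhood is a product. This gives an embedding
\[
e_C\co G\times[0,1]\to S^3\times[0,1]
\]
that is the inclusion near $G\times\{0\}$, sends $G\times\{1\}$ into $S^3\times\{1\}$, and sends $L_0\times[0,1]$ to $C$. Doubling $e_C$, we obtain an embedding $e_D$ of $G\times[0,1]$ that is the inclusion near \emph{both} ends and sends $L_0\times[0,1]$ to $D$.

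For a tunnel system, we will show that $D$ differs from a product only by a change of slice disks for an unlink. The work of Gujral and Levine implies that Khovanov homology cannot see such a change.

\begin{proposition}\label{prop:disks}
Let $F$ and $F'$ be link cobordisms that agree outside a smooth $4$-ball $B$ in the interior of $S^3\times[0,1]$. Suppose that they meet $\partial B$ transversely in an unlink $U$, and that each meets $B$ in a union of disks. Then $\Kh(F)=\pm\Kh(F')$.
\end{proposition}

\begin{proof}
After an isotopy, $B$ has the form $B^3\times[a,b]$, the link $U$ lies in its top face, and between the levels $a$ and $b$ both cobordisms are products outside $B$. It is then enough to show that any union of disks bounded by $U$ determines the class $\pm v_+\otimes\dots\otimes v_+\in\Kh(U;\Z)$.

Such a surface consists of births followed by a concordance between unlinks. By the main theorem of \cite{GL}, the map of this concordance is, up to sign, the tensor product of the maps of its components. Each component sends $v_+$ to a multiple $mv_+$, for grading reasons. Capping it off with a disk and a punctured torus gives a torus that evaluates to $\pm 2m$. Every embedded torus evaluates to $\pm2$ \cite{Rasmussen,Tanaka}, so $m=\pm1$.
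\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:tunnel}]
Let $H$ be the closure of $S^3\smallsetminus G$, which is a handlebody. Set $P=H\times[\epsilon,1-\epsilon]$ for small $\epsilon>0$. We extend $e_D$ by the identity on $S^3\times[0,\epsilon]$ and $S^3\times[1-\epsilon,1]$. It then becomes an embedding of the complement of the interior of $P$.

Now $P$ is a regular neighborhood of a wedge of circles in a simply connected $4$-manifold, so it is isotopic to a standard one in a small ball. We can therefore attach disjoint embedded $2$-handles to $P$ that cancel its $1$-handles. This produces a smooth $4$-ball $B\supset P$. Take the cores of the $2$-handles to be transverse to $L_0\times[0,1]$, and take the handles to be thin. Since $L_0\times[0,1]$ misses $P$, it meets $B$ in parallel copies of the cocores. These are disks whose boundaries form an unlink $U\subset\partial B$.

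Cap off both ends of $S^3\times[0,1]$ with balls, and extend $e_D$ over the caps by the identity. Then $e_D$ restricts to an orientation-preserving embedding of the standard ball $S^4\smallsetminus\operatorname{int}B$ into $S^4$. By the disk theorem of Palais and Cerf, this restriction extends to a diffeomorphism of $S^4$. Removing the caps, we obtain a diffeomorphism $\Phi$ of $S^3\times[0,1]$ that is the identity near the boundary and agrees with $e_D$ outside $B$.

The surface $\Phi^{-1}(D)$ agrees with $L_0\times[0,1]$ outside $B$, and it meets $B$ in disks bounded by $U$. Proposition \ref{prop:disks} now gives
\[
\Kh(D)=\pm\Kh(\Phi^{-1}(D))=\pm\Kh(L_0\times[0,1])=\pm\id.\qedhere
\]
\end{proof}

We turn to Theorem \ref{thm:rank}, and take coefficients in $\F$. Choose a basepoint on $L_0$, and isotope $C$ (moving $L_1$) so that it is vertical near the basepoint. This does not change $\Kh(D)$. Let $X$ denote the action of a dot at the basepoint. Shumakovitch's derivation $\nu$, given by $v_-\mapsto v_+$ and $v_+\mapsto0$, commutes with all undotted cobordisms and satisfies $\nu X+X\nu=\id$ \cite{Shumakovitch}. Hence $\CKh=X\CKh\oplus\,\nu X\CKh$, and $\Kh(D)$ is the direct sum of two copies of the reduced map $\rKh(D)$.

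For a based link $J$, write $\HF(J)$ for $\widehat{\HF}(-\Sigma(J))$. For a based cobordism $F$, write $\HF(F)$ for the map induced by its branched double cover, summed over all $\spinc$ structures \cite{OStriangles}. Our first task is to estimate the rank of $\HF(D)$. The effect of a rational homology cobordism and its double on first homology was studied for lens spaces in \cite{ACP}.

\begin{proposition}\label{prop:floer}
The group $H_*(\Sigma(C),\Sigma(L_0);\Z)$ is finite of odd order. If $\det(L_0)\neq0$, then $r=\det(L_0)/|M(C)|^2$ is an integer, and $\rank\HF(D^N)\ge r$ for all $N\ge1$. Equality holds if $\Sigma(L_0)$ is an $L$-space. If $\HF(D)$ is injective, then $M(C)=0$.
\end{proposition}

\begin{proof}
Write $W=\Sigma(C)$, $Y_i=\Sigma(L_i)$, and $M=M(C)$. The exterior of $C$ is a homology cobordism, so by the transfer sequence its double cover is an $\F$-homology cobordism. The same then holds for $W$, which proves the first claim. In particular, $|M|$ is odd.

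Suppose that $\det(L_0)\neq0$, so that $Y_0$ and $Y_1$ are rational homology spheres. We have $H^2(W;\Z)\cong\Hom(H_1(W),\Q/\Z)$, and likewise for $Y_0$. The image of $H^2(W)\to H^2(Y_0)$ is therefore the annihilator of $M$. Consequently, the set $S$ of $\spinc$ structures on $Y_0$ that extend over $W$ has $\det(L_0)/|M|$ elements.

Write $\mathfrak t\sim\mathfrak t'$ if $\mathfrak t$ and $\mathfrak t'$ are the restrictions of one $\spinc$ structure on $\Sigma(D)=W\cup_{Y_1}-W$ to its two ends. This happens exactly when $\mathfrak t\in S$ and $\mathfrak t'-\mathfrak t$ lies in the image of $H^2(W,Y_1)\to H^2(Y_0)$. Poincar\'e duality identifies this image with the image of $H_2(W,Y_0)\to H_1(Y_0)$, which is $M$. Thus $\sim$ is an equivalence relation on $S$, with $r$ classes of size $|M|$.

By transitivity, $Z=\Sigma(D^N)$ defines the same relation. A related pair has
\[
|H^2(Z,\partial Z)|=|H_2(Z)|
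\]
extensions over $Z$. This number is odd, because $H_2(Z)$ injects into $H_2(Z,Y_0)$.

Each $\spinc$ structure on a rational homology cobordism induces a grading-preserving isomorphism on $\HF^\infty$, and its two restrictions have the same correction term \cite[\S9]{OSgraded}. It therefore induces an isomorphism between the corresponding summands of $\HF^-/\mathrm{torsion}$. Divide $\HF^-/\mathrm{torsion}$ by the image of the variable $U$. The result is a natural subquotient of $\HF(L_0)$, with one basis element $x_{\mathfrak t}$ for each $\spinc$ structure. On it, $\HF(D^N)$ acts by
\[
x_{\mathfrak t}\mapsto\sum_{\mathfrak t'\sim\mathfrak t}x_{\mathfrak t'},
\]
which has rank $r$. For an $L$-space, this subquotient is all of $\HF(L_0)$.

Finally, if $M\ne0$, then some $\mathfrak t$ lies outside $S$, and $\HF(D)$ kills the nonzero summand corresponding to $\mathfrak t$.
\end{proof}

Ozsv\'ath and Szab\'o \cite{OSbranched} constructed a spectral sequence from $\rKh(J)$ to $\HF(J)$, arising from the filtration by homological degree. Baldwin, Hedden, and Lobb \cite{BHL} proved that every map $\rKh(F)$ extends to a morphism of these spectral sequences. We write $E(J)$ for the limiting page, which is a graded subquotient of $\rKh(J)$, and $E(F)$ for the map on it induced by $\rKh(F)$.

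We do not assume that $E(F)$ is the associated graded map of $\HF(F)$ in general. As in Lobb's argument for $T(4,5)$ \cite{Lobb}, we instead arrange to use only saddles, for which we have the following.

\begin{proposition}\label{prop:bands}
Let $b_1,\dots,b_l$ be disjoint oriented bands attached to a based link $J$ away from its basepoint. For $I\subset\{1,\dots,l\}$, let $J_I$ be the result of surgery along the bands in $I$. There are filtrations on the groups $\HF(J_I)$, with $\gr\HF(J_I)\cong E(J_I)$, such that for each saddle cobordism $F\co J_I\to J_{I'}$ with $I\subset I'$, the map $\HF(F)$ is filtered and has associated graded map $E(F)$.
\end{proposition}

\begin{proof}
This is contained in the construction of \cite[\S\S4 and 6]{OSbranched}, as we now recall. Shrink the bands until they are small and planar in a diagram of $J$, which has $c$ crossings, say. Replace each band by an extra crossing whose $0$- and $1$-resolutions are the diagrams before and after surgery. Ozsv\'ath and Szab\'o associate to this diagram a complex indexed by $\{0,1,\infty\}^{l+c}$, where $\infty$ means that a crossing is left unresolved.

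The part indexed by $\{I\}\times\{0,1\}^c$ is the filtered complex that defines the spectral sequence for $J_I$. The edge maps in the first $l$ directions are filtered chain maps between these complexes, and they induce the Khovanov saddle maps.

Now replace the last $c$ factors $\{0,1\}$ by $\{\infty\}$, one at a time. Each step is a chain map that respects the filtration by $\{0,1\}^l$ and is a quasi-isomorphism at each vertex $I$. On homology, it therefore intertwines the edge maps in the first $l$ directions. At the end, the complex at $I$ computes $\HF(J_I)$. The edge maps are then the $2$-handle maps of the branched covers of the saddles.
\end{proof}

The associated graded map of a filtered map may have smaller rank than the map itself. The next proposition controls this loss by iterating the concordance.

\begin{proposition}\label{prop:compare}
Suppose that $\det(L_0)\ne0$. Then $\rank E(D)\le\rank\HF(D)$. If $\rank\HF(D^N)\ge r$ for all $N$, then $\rank E(D)^n\ge r$ for all $n$.
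\end{proposition}

\begin{proof}
Fix $N\geq1$. We first construct filtered maps
\begin{equation}\label{eq:chain}
Q_0\to Q_1\to\dots\to Q_N
\end{equation}
such that $\gr Q_i\cong E(L_0)$, each arrow has associated graded map $E(D)$, and the composite has the same rank as $\HF(D^N)$.

Present $D$ as the birth of an unlink $U$, followed by a cobordism $D^\circ$ with only saddles, followed by the death of an unlink $U'$. In $D^N$, move all births to the beginning and all deaths to the end. The intermediate links are
\[
J_i=L_0\sqcup U'_1\sqcup\dots\sqcup U'_i\sqcup U_{i+1}\sqcup\dots\sqcup U_N.
\]
The cobordism $F_i\co J_{i-1}\to J_i$ is the split union of $D^\circ$ and a product. We call the circles of $U'_1,\dots,U'_i$ \emph{used}, and those of $U_{i+1},\dots,U_N$ \emph{unused}. For each such circle $u$, choose a trivial band that merges $u$ with the component of $L_0$ lying on the same annulus of $D^N$. Pull all of these bands, together with the bands of the $F_i$, back to $J_0$. Slide their feet apart and make them disjoint by general position. Proposition \ref{prop:bands} then applies to all of them at once.

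Let $\mathcal H$ denote either $E$ or $\HF$. In both theories,
\[
\mathcal H(J_i)\cong\mathcal H(L_0)\otimes\F[\xi_u]/(\xi_u^2),
\]
with one variable for each circle $u$. The birth of $u$ includes the part not involving $\xi_u$, its death takes the coefficient of $\xi_u$, and merging it sets $\xi_u=0$. For $\HF$, the operator $\xi_u$ is the action of the generator of the first homology of the corresponding summand $S^1\times S^2$; see \cite[\S6]{OSbranched} and \cite{OStriangles}. For $\rKh$, it is the sum of a dot on $u$ and a dot on the component with which $u$ merges. This sum is the map of the merge followed by its reverse. The decomposition is thus given by cobordism maps, so it passes to $E$.

The map $\mathcal H(F_i)$ commutes with $\xi_u$ for the circles on which $F_i$ is a product. Moreover,
\[
\mathcal H(F_i)\circ\xi_u=0\quad(u\subset U_i),\qquad
\xi_u\circ\mathcal H(F_i)=0\quad(u\subset U'_i).
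\]
For $E$, these statements hold because dots slide along a surface. For $\HF$, they follow from the naturality of the action of $H_1/\mathrm{torsion}$, since $H_1(\Sigma(D^\circ))\cong H_1(\Sigma(D))$ is finite.

Let $A_i\subset\mathcal H(J_i)$ be the intersection of the kernels of the maps that merge a single used circle. Let $A_i'\subset A_i$ be the subspace that is also killed by merging all of the unused circles. Then
\[
A_i=\mathcal H(L_0)\otimes\Bigl(\prod_{u\text{ used}}\xi_u\Bigr)\,\F[\xi_u: u\text{ unused}]/(\xi_u^2),
\]
and $A_i'$ is obtained by setting aside the terms that contain an unused variable. That is, it is the span of those terms, and $A_i/A_i'\cong\mathcal H(L_0)$. By the relations above, $\mathcal H(F_i)$ induces a map $A_{i-1}/A'_{i-1}\to A_i/A'_i$. This map is $\mathcal H(D)$, and the composite of all $N$ such maps is $\mathcal H(D^N)$.

Take $Q_i=A_i/A_i'$ for $\mathcal H=\HF$, with the induced filtration. Each of $A_i$ and $A_i'$ is the kernel of a filtered map, namely a direct sum of merging maps. The associated graded map has the corresponding subspace for $E$ as its kernel. For any filtered map $g$ we have $\gr(\ker g)\subset\ker(\gr g)$. Here the two sides have the same dimension, because $\dim\HF(L_0)=\dim E(L_0)$. Hence $\gr A_i$ and $\gr A_i'$ are exactly the corresponding subspaces for $E$. This completes the construction of \eqref{eq:chain}.

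Taking $N=1$ gives $\rank E(D)\le\rank\HF(D)$. For the second claim, choose an $r$-dimensional subspace $P_0\subset Q_0$ that injects into $Q_N$, and let $P_i$ be its image in $Q_i$. Set
\[
w_i=\sum_j j\dim\gr^jP_i.
\]
Each map $P_{i-1}\to P_i$ is a bijection that does not lower the filtration level. Therefore $w_{i-1}\le w_i$, with equality exactly when the map is an isomorphism on associated graded spaces.

If $\rKh(L_0)$ lies in homological degrees between $-h$ and $h$, then $|w_i|\le rh$. So at most $2rh$ of these inequalities are strict, regardless of $N$. For $N$ large, there are $n$ consecutive equalities. Then $E(D)^n$ is injective on a subspace $\gr P_i$, which has dimension $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $r=\det(L_0)/|M(C)|^2$. Since $E(L_0)$ is a subquotient of $\rKh(L_0)$, Propositions \ref{prop:floer} and \ref{prop:compare} give
\[
\rank\Kh(D)^n=2\rank\rKh(D)^n\ge2\rank E(D)^n\ge2r.
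\]
If $L_0$ is thin, then $\dim\rKh(L_0)=\det(L_0)\le\dim\HF(L_0)$. Hence $E(L_0)=\rKh(L_0)$, and $\Sigma(L_0)$ is an $L$-space. The same two propositions now give
\[
\rank\rKh(D)^n\le\rank E(D)\le\rank\HF(D)=r.
\]
Finally, if $\Kh(D)$ is an automorphism, then so is $E(D)$. Then $\HF(D)$ has full rank, and so $M(C)=0$.
\end{proof}

It remains to pass from thin links to arbitrary ones. Suppose that $\tau$ extends over $C$, and let $B_1,\dots,B_k\subset G$ be the balls around its arcs. Given rational tangles $R=(R_1,\dots,R_k)$ in these balls, let $L_0(R)$ be the corresponding rational replacement. The surface
\[
C(R)=e_C\bigl(L_0(R)\times[0,1]\bigr)
\]
is a concordance from $L_0(R)$, and its double is $D(R)=e_D(L_0(R)\times[0,1])$.

\begin{proposition}\label{prop:replace}
The concordances $C(R)$ have the following properties.
\begin{enumerate}
\item\label{it:same} The groups $M(C(R))$, for all $R$ with $\det L_0(R)\ne0$, are isomorphic.
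\item\label{it:triangle} Suppose that $R$, $R'$, and $R''$ differ in only one ball, where their slopes are pairwise at distance one. If two of the maps $\Kh(D(R))$, $\Kh(D(R'))$, and $\Kh(D(R''))$ are automorphisms, then so is the third.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y\subset\Sigma(L_0)$ be the preimage of the complement of the balls $B_i$. Let $V\subset\Sigma(C)$ be the preimage of the complement of the tubes $e_C(B_i\times[0,1])$. The manifold $Y$ has $k$ torus boundary components, and $\Sigma(L_0(R))$ is a Dehn filling of it. By excision,
\[
H_2\bigl(\Sigma(C(R)),\Sigma(L_0(R))\bigr)\cong H_2(V,Y),
\]
and this group is finite by Proposition \ref{prop:floer}. Thus $M(C(R))$ is the image in $H_1(\Sigma(L_0(R)))$ of the finite group $\partial H_2(V,Y)\subset H_1(Y)$, which does not depend on $R$.

The group $H_1(Y)$ has rank at least $k$. If $\det L_0(R)\neq0$, the $k$ filling slopes must therefore be linearly independent in it. Their span is then torsion-free, so the torsion of $H_1(Y)$ injects into $H_1(\Sigma(L_0(R)))$. This proves \eqref{it:same}.

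For \eqref{it:triangle}, after reparametrizing the ball, the three tangles are a crossing and its two resolutions. The three Khovanov homology groups thus lie in the skein exact triangle. Each map in this triangle is induced by a cobordism, possibly nonorientable, that is supported in the ball. The map between the two resolutions is a saddle map. The inclusion of the $1$-resolution is a Reidemeister I move followed by a saddle that joins the new loop to the other strand. Indeed, on chains this is a birth followed by a merge, which is the identity onto the subcomplex. The projection to the $0$-resolution is the dual composite.

A cobordism supported in $B_i$ can be slid along the tube $e_D(B_i\times[0,1])$ from one end to the other. The three maps in the statement therefore commute with the triangle up to sign, and the five lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:thinning}]
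If $\Kh(D)$ is an automorphism over $\F$, then $M(C)=0$ by Theorem \ref{thm:rank}.

Conversely, suppose that $M(C)=0$. Let $R$ be one of the $2^k$ choices in the definition of a thinning system. Since $L_0(R)$ is thin, we have $\dim\Kh(L_0(R);\F)=2\det L_0(R)$, and in particular its determinant is nonzero. Proposition \ref{prop:replace}\eqref{it:same} gives $M(C(R))=0$. By Theorem \ref{thm:rank}, the map $\Kh(D(R))$ is an automorphism over $\F$.

Every slope can be reached from a pair of slopes at distance one by repeatedly completing triangles in the Farey graph. Applying Proposition \ref{prop:replace}\eqref{it:triangle} in one ball at a time, we conclude that $\Kh(D(R))$ is an automorphism over $\F$ for every $R$. This includes the original tangles, for which $D(R)=D$.

Finally, the mapping cone of the integral chain map of $D$ is a finitely generated free complex that is acyclic modulo $2$. Its homology is therefore finite of odd order, so $\Kh(D)$ is also an automorphism over $\Z_{(2)}$ and over $\Q$.
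\end{proof}

\end{document}
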